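# Sharp domination and Bowen rigidity for bent Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman and Gupta proved that a Hitchin representation dominates its bendings along a maximal lamination. For Anosov bendings they proved strict domination in Hilbert length on a set of curves of density one. We determine exactly which curves are shortened. We then show that, outside one exponentially small set of curves, the relative loss of length is comparable to the square of the bending. This holds for every bending, discrete or not, and every invariant norm. It proves their conjecture on translation length. Their question on the largest simple root has a positive answer in dimension 3 and a negative answer in dimension 4. Finally, an irreducible or pleated Borel Anosov surface group representation into $\mathrm{PGL}_n(\mathbb C)$ has a limit set of Hausdorff dimension one if and only if it is Hitchin.

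## 1. Introduction

### Setting

Let $S=\Gamma\backslash\mathbb H^2$ be a closed oriented hyperbolic surface, $\lambda$ a maximal geodesic lamination, and $n\ge2$. The components of $\mathbb H^2\setminus\tilde\lambda$ are called *plaques*. For a nontrivial conjugacy class $\gamma$, let $\ell(\gamma)$ be its hyperbolic length and $\mu_\gamma$ the invariant probability measure on its orbit in $T^1S$.

Maloni, Martone, Mazzoli and Zhang [MMMZ], extending [BD], parametrize biholomorphically the conjugacy classes of representations $\Gamma\to\mathrm{PGL}_n(\mathbb C)$ pleated along $\lambda$ by $\mathcal C+i\mathbb T$. Here $\mathcal C$ is a cone parametrizing the Hitchin component and $\mathbb T$ is a compact abelian Lie group. The exponentiated *coordinates* are triple ratios attached to plaques and double ratios attached to pairs of plaques.

Fix a Hitchin representation $\rho_0$, with bending fibre $\{\rho_\beta:\beta\in\mathbb T\}$. Each coordinate of $\rho_\beta$ equals $a\chi(\beta)$, where $a>0$ is its value at $\rho_0$ and $\chi$ is a unitary character of $\mathbb T$. These *coordinate characters* separate points. Let $\|\beta\|$ be the distance to $0$ for a flat metric on the identity component, and put $\|\beta\|=1$ on the other components.

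Let $\mathfrak a=\{x\in\mathbb R^n:\sum x_i=0\}$ and let $\mathfrak a^+$ be its cone of nonincreasing vectors. Put $\omega_k(x)=x_1+\dots+x_k$ and $\alpha_k(x)=x_k-x_{k+1}$ for $1\le k<n$. Let $J_\beta(\gamma)\in\mathfrak a^+$ list the logarithms of the eigenvalue moduli of a determinant-one lift of $\rho_\beta(\gamma)$, and set
$$D_k(\beta,\gamma)=\omega_k(J_0(\gamma))-\omega_k(J_\beta(\gamma)).$$

An *invariant norm* is a convex, positively homogeneous, permutation-invariant function $N$ on $\mathfrak a$ that is positive off $0$. We do not require $N(-x)=N(x)$. Hilbert length, translation length in the symmetric space and the lengths $\omega_k$ all come from invariant norms. Write
$$N_\beta(\gamma)=N(J_\beta(\gamma)),\qquad \mathcal S(L)=\{\gamma:N_0(\gamma)\le L\},$$
$$h_N(\rho_\beta)=\limsup_{L\to\infty}\tfrac1L\log\#\{\gamma:N_\beta(\gamma)\le L\}\in(0,\infty].$$

### Previous results

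Barman and Gupta [BG, Theorem 1.2] proved $D_k\ge0$. For $\beta\neq0$ with $\rho_\beta$ Borel Anosov they proved *statistical domination* [BG, Theorem 1.4]: for some $\varepsilon>0$, the proportion of $\mathcal S(L)$ on which $N_\beta\le(1-\varepsilon)N_0$ tends to $1$. Hence the entropy strictly increases.

Their result covers Hilbert length and the $\omega_k$. It covers translation length only when $\rho_0$ is $n$-Fuchsian, and they conjecture the general case. They also ask whether statistical domination holds for $\max_k\alpha_k$, citing numerical support. Gupta [G] has since used their positivity to prove convexity of lengths on $\mathcal C$.

For the limit set $\Lambda_\rho$ in the full flag manifold, Bowen's rigidity theorem [Bo] for $n=2$ has the following extensions.

- It holds near the Hitchin locus [BPSW].
- A fully hyperconvex $\rho$ has $\dim_H\Lambda_\rho=1$ exactly when it is conjugate to a real representation (Farre–Pozzetti–Viaggi [FPV]). The case of an $n$-Fuchsian bending fibre is reproved in [BG].
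- An irreducible Anosov representation into $\mathrm{PGL}_3(\mathbb R)$ has a projective limit set of dimension one exactly when it is Hitchin (Yao [Y]).

### New results

Say that $\beta$ *vanishes on* an open geodesic arc if $\chi(\beta)=1$ for every coordinate attached to a plaque, or a pair of plaques, meeting the arc. The *bending locus* $\lambda_\beta$ is the sublamination consisting of the leaves that are crossed by no such arc. "Cross" always means transversally. We will see that $\lambda_\beta\ne\emptyset$ when $\beta\ne0$. Let $Z_\beta\subset T^1S$ be the closed invariant set of vectors whose geodesics do not cross $\lambda_\beta$.

**Theorem A (the equality case).** Let $\beta\in\mathbb T$ and $1\le k<n$.

1. $D_k(\beta,\gamma)>0$ if the closed geodesic $\gamma$ crosses $\lambda_\beta$, and $D_k(\beta,\gamma)=0$ otherwise.
2. If $D_k(\beta,\gamma_m)/\ell(\gamma_m)\to0$, then every weak-$*$ limit of $\mu_{\gamma_m}$ is supported on $Z_\beta$.

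For example, if $\lambda$ is minimal, every nonzero bending strictly shortens every closed curve.

**Theorem B (sharp statistical domination).** Let $\rho_0$ be any Hitchin representation and $N$ any invariant norm. There are constants $\kappa,C,\eta>0$ and a set $\mathcal E$ of conjugacy classes, all independent of $\beta$, such that
$$\#(\mathcal E\cap\mathcal S(L))\le Ce^{-\eta L}\,\#\mathcal S(L)$$
and, for all $\beta\in\mathbb T$ and $\gamma\notin\mathcal E$,
$$(1-C\|\beta\|^2)\,N_0(\gamma)\le N_\beta(\gamma)\le(1-\kappa\|\beta\|^2)\,N_0(\gamma).$$
The left inequality holds for every $\gamma$. Consequently
$$\kappa\|\beta\|^2\le 1-\frac{h_N(\rho_0)}{h_N(\rho_\beta)}\le C\|\beta\|^2 .$$
If $\lambda_\beta=\lambda$, then for each $\eta'>0$ there is $\varepsilon>0$ such that, for large $L$, at most $e^{\eta'L}$ classes in $\mathcal S(L)$ satisfy $N_\beta>(1-\varepsilon)N_0$.

This proves the conjecture of [BG] and removes their Anosov hypothesis. It also replaces density one by an exponential bound and gives the exact order of the loss.

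**Theorem C (Bowen rigidity).** Let $\rho:\Gamma\to\mathrm{PGL}_n(\mathbb C)$ be Borel Anosov, with limit map $\xi=(\xi^1,\dots,\xi^{n-1})$. Suppose that $\rho$ is irreducible, or pleated along some maximal lamination, or fully hyperconvex. If $\rho$ is not conjugate to a Hitchin representation, then $\dim_H\xi^k(\partial\Gamma)>1$ for some $k$. Hence $\dim_H\Lambda_\rho=1$ if and only if $\rho$ is conjugate to a Hitchin representation.

In particular, $\dim_H\Lambda_{\rho_\beta}>1$ for every Borel Anosov $\rho_\beta$ with $\beta\ne0$, in every bending fibre. Some hypothesis is necessary: the sum of a Fuchsian representation and a trivial line is Borel Anosov and has a smooth limit curve.

**Theorem D (the largest simple root).** Use the notation above with $N=\max_k\alpha_k$, which is not an invariant norm.

1. If $n=3$, statistical domination holds for every $\rho_0$ and every Borel Anosov $\rho_\beta$ with $\beta\neq0$.
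2. If $n=4$, $\rho_0$ is $4$-Fuchsian and $\lambda$ has a closed leaf, it fails. There are arbitrarily small $\beta$ for which, for some $\varepsilon>0$, we have $N_\beta\ge(1+\varepsilon)N_0$ on all but an exponentially small proportion of $\mathcal S(L)$.

Applying the triangle inequality to positive expansions of minors, and compounding a local loss, are ideas of [BG]. Section 2 puts the expansion in a form where each coordinate is a ratio of two individual terms.

## 2. Holonomy as a word in elementary matrices

Let $F^+$ and $F^-$ be the flags of the bases $(e_1,\dots,e_n)$ and $(e_n,\dots,e_1)$. The *letters of index $i$* are
$$x_i(z)=I+zE_{i,i+1},\qquad y_i(z)=I+zE_{i+1,i}\qquad(z\ne0).$$
We call $z$ the *coefficient*. The *slope* of $y_i(z)$ is $z$, and the slope of $x_i(z)$ is $1/z$. Diagonal conjugation multiplies all slopes of a given index by the same number.

**Lemma 2.1.** Let $U$ be lower unitriangular, with $(F^+,F^-,UF^+)$ in general position. Then
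$$U=\prod_{j=1}^{n-1}y_{n-1}(z_{n-1,j})\,y_{n-2}(z_{n-2,j})\cdots y_j(z_{j,j}),\qquad z_{i,j}\neq0 .$$
The ratios $z_{i,j+1}/z_{i,j}$ are the triple ratios of the three flags. If $p$ and $w$ are the first columns of $U$ and $U^{-1}$, then $p_{i+1}/p_i=z_{i,1}$ and $-w_{i+1}/w_i=z_{i,i}$.

*Proof.* Let $m(a,j)$ be the minor of $U$ with rows $a+1,\dots,a+j$ and columns $1,\dots,j$, with $m(a,0)=1$. General position says that these minors are nonzero. Neville elimination [GP] gives the factorization, with
$$z_{a+j-1,j}=\frac{m(a,j)\,m(a-1,j-1)}{m(a,j-1)\,m(a-1,j)} .$$
Hence
$$\frac{z_{a+j,j+1}}{z_{a+j,j}}=\frac{m(a+1,j-1)\,m(a,j+1)\,m(a-1,j)}{m(a-1,j+1)\,m(a,j-1)\,m(a+1,j)},$$
which is the triple ratio with indices $(a,n-a-j,j)$. Applying the product and its inverse to $e_1$ gives $p_{i+1}=z_{1,1}z_{2,1}\cdots z_{i,1}$ and $w_{i+1}=(-1)^iz_{1,1}z_{2,2}\cdots z_{i,i}$. ∎

Reversing the basis gives the same statement for upper unitriangular matrices, with letters $x_i$ and last columns. In both cases $p_{i+1}/p_i$ is the slope of the first letter of index $i$, and $-w_{i+1}/w_i$ is the slope of the last.

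We recall the following from [MMMZ, §§4–7]. A pleated representation has equivariant flags at the ends of the leaves, in general position on each plaque. For leaves $g,g'$ oriented in parallel, the *slithering map* $\Sigma(g',g)\in\mathrm{SL}_n(\mathbb C)$ carries the two flags of $g$ to those of $g'$. It is equivariant, and it is a cocycle on the leaves crossed by any one geodesic. For two sides of a plaque it is unipotent and fixes the flag at their common vertex.

Call an oriented geodesic $c$ of $\mathbb H^2$ *generic* if it shares no endpoint with a leaf. The axis of an element of $\Gamma$ is either generic or a leaf.

Order the leaves crossed by a generic $c$. Choose bases $b_g$ for these leaves so that $b_gF^+$ and $b_gF^-$ are the flags at the left and right ends of $g$, and $b_{g'}=\Sigma(g',g)b_g$. These frames are unique up to one diagonal matrix acting on the right. Put $M(g,g')=b_g^{-1}b_{g'}$.

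If $c$ enters a plaque $P$ through $g$ and leaves through $g'$, then $U_P=M(g,g')$ is lower or upper unitriangular. For any $g<g'$ we have the absolutely convergent ordered product
$$M(g,g')=\prod_{g<P<g'}U_P \tag{2.1}$$
by [MMMZ, Lemma 7.11(2)]. Factoring each $U_P$ by Lemma 2.1 gives a word of letters along $c$, possibly infinite between two leaves.

**Lemma 2.2.** Up to inversion, the coordinates attached to plaques met by $c$ are the following ratios of slopes of letters with the same index $i$.

- The triple ratios of $P$ compare consecutive letters of index $i$ in $U_P$.
- The double ratios of $P<Q$ compare the last letter of index $i$ in $U_P$ with the first in $U_Q$.

*Proof.* The first statement is Lemma 2.1. For the second, let $w$ span the line at the vertex of $P$ opposite its exit side, written in the frame of that side. Let $p$ span the line at the vertex of $Q$ opposite its entry side, written in the frame of that side. Slithering identifies the two frames. So the double ratios are by definition the numbers $-w_{i+1}p_i/(w_ip_{i+1})$, up to indexing and inversion. The vectors $w$ and $p$ are the columns of $U_P^{-1}$ and $U_Q$ described above. ∎

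Normalize the frames at a plaque $P_0$ by giving slope $1$ to the first letter of each index in $U_{P_0}$. Every coefficient is then a Laurent monomial in the coordinates. Thus *the coefficients for $\rho_0$ are positive, and they are the moduli of those for $\rho_\beta$*. Write $M_\beta$ for the resulting matrices. Changing $P_0$ conjugates $M_\beta$ by a diagonal matrix whose modulus does not depend on $\beta$.

For $\rho_0$, the coefficients between $g$ and $g'$ add up to the sum of the entries of $M_0(g,g')$ adjacent to the diagonal. So they are summable.

On the exterior power we have $\wedge^kx_i(z)=I+zX_i$ and $\wedge^ky_i(z)=I+zX_i^T$. Here $X_i$ has a $1$ in position $(A,A')$ when $i\in A$, $i+1\notin A$, and $A'$ is $A$ with $i$ replaced by $i+1$. Its other entries are $0$.

Expanding (2.1), each entry of $\wedge^kM_\beta$ is therefore an absolutely convergent sum of products of coefficients. The corresponding entry of $\wedge^kM_0$ is the sum of their moduli. In particular, entrywise,
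$$|\wedge^kM_\beta(g,g')|\le\wedge^kM_0(g,g'). \tag{2.2}$$

Suppose that $c$ is the axis of $\gamma$. The frames $\rho_\beta(\gamma)b_{\gamma^{-1}g}$ are normalized at $\gamma P_0$. So they equal $b_gd_\beta$ for a diagonal matrix $d_\beta$, whose successive ratios are the slopes of the first letters in $U_{\gamma P_0}$. With suitable determinant-one lifts,
$$b_g^{-1}\rho_\beta(\gamma)^mb_g=M_\beta(g,\gamma^mg)\,d_\beta^m,\qquad |d_\beta|=d_0. \tag{2.3}$$
If instead the axis is a leaf, then $J_\beta(\gamma)=J_0(\gamma)$ by [MMMZ, Theorem 10.1]; see also [BG, §3.4].

**Lemma 2.3.** If $g<g'$ share no endpoint, then all minors of $M_0(g,g')$ are positive. A generic geodesic crosses such pairs arbitrarily far out in both directions.

*Proof.* If all the $U_P$ between $g$ and $g'$ were triangular of the same type, the two leaves would share a flag. Since the Hitchin limit map is injective, they would share an endpoint. So both types occur.

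The product, in either order, of an upper and a lower matrix as in Lemma 2.1 with positive coefficients has all minors positive [Lu]. Inserting further positive letters does not decrease minors.

For the last claim, suppose that leaves crossed at times tending to $+\infty$ share an endpoint with a fixed $g$. A subsequence converges to a leaf ending at $c(+\infty)$, which is impossible. The same argument applies at $-\infty$. ∎

**Lemma 2.4.** The bending $\beta$ vanishes on a generic geodesic $c$ if and only if $c$ does not cross $\tilde\lambda_\beta$.

*Proof.* One direction is the definition. Suppose that $c$ does not cross $\tilde\lambda_\beta$. Each leaf $g$ crossed by $c$ is crossed by an open arc on which $\beta$ vanishes. Every plaque meeting $c$ sufficiently near $c\cap g$ also meets that arc, since one of its sides is close to $g$. Every plaque met by $c$ has a side crossed by $c$. Hence $\beta$ vanishes near each point of $c$.

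By Lemma 2.2, $\beta$ vanishes on a subarc exactly when, for each $i$, all slopes of index $i$ in the plaques meeting the subarc have the same argument. The plaques are dense in $c$ and $c$ is connected. So this argument is constant along $c$. ∎

Axes are dense in the space of geodesics, so any plaque or pair of plaques is met by a generic axis. Lemma 2.4 then shows that $\lambda_\beta\neq\emptyset$ for $\beta\ne0$.

## 3. The loss estimate and Theorem A

**Proposition 3.1.** Let $v\in T^1S$ lift to a tangent vector of a generic geodesic $c$. Let $\chi$ be the character of a coordinate attached to a plaque or pair of plaques met by $c$. There is a continuous $\psi\ge0$ on $T^1S$, with $\psi(v)>0$, such that for all $k$, $\beta$ and $\gamma$,
$$D_k(\beta,\gamma)\ge|\chi(\beta)-1|^2\,\ell(\gamma)\int\psi\,d\mu_\gamma .$$

*Proof.* **Step 1: one minor.** By Lemma 2.2, there are two letters of some index $i$ whose slopes have ratio in $\mathbb R_{>0}\,\chi(\beta)^{\pm1}$. Let $z,z'$ be their coefficients, and choose leaves $g_2<g_3$ enclosing both letters. Choose a $k$-set $A$ containing $i$ but not $i+1$, and let $A'$ be as above.

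- If both letters are $x_i$, the $(A,A')$ entry of $\wedge^kM_\beta(g_2,g_3)$ contains the terms $z$ and $z'$. If both are $y_i$, the $(A',A)$ entry does.
- If the letters have opposite types, then the $(A,A)$ or the $(A',A')$ entry, according to their order, contains the terms $1$ and $zz'$.

In each case one entry has two terms $s,t$ whose moduli are independent of $\beta$ and whose relative phase is $\chi(\beta)^{\pm1}$. We have
$$|s|+|t|-|s+t|=\frac{|st|\,|\chi(\beta)-1|^2}{|s|+|t|+|s+t|}\ge\frac{|st|}{2(|s|+|t|)}\,|\chi(\beta)-1|^2 .$$
So the nonnegative matrix $R=\wedge^kM_0(g_2,g_3)-|\wedge^kM_\beta(g_2,g_3)|$ has an entry at least a fixed positive multiple of $|\chi(\beta)-1|^2$.

**Step 2: all minors.** By Lemma 2.3, choose $g_1<g_2$ and $g_4>g_3$ so that $M_0(g_1,g_2)$ and $M_0(g_3,g_4)$ have all minors positive. By (2.2),
$$\wedge^kM_0(g_1,g_4)-|\wedge^kM_\beta(g_1,g_4)|\ \ge\ \wedge^kM_0(g_1,g_2)\cdot R\cdot\wedge^kM_0(g_3,g_4).$$
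Every entry on the right is at least a fixed positive multiple of $|\chi(\beta)-1|^2$. Hence there is $\kappa_0>0$ such that, for all $k$ and $\beta$,
$$|\wedge^kM_\beta(g_1,g_4)|\le e^{-\kappa_0|\chi(\beta)-1|^2}\,\wedge^kM_0(g_1,g_4). \tag{3.1}$$
This inequality is unchanged by a change of normalization and by the action of $\Gamma$. It therefore holds along any generic geodesic that crosses a translate of the pair $(g_1,g_4)$ in that order.

**Step 3: compounding.** Choose $T>0$ and a neighbourhood $O$ of $v$ such that the lifted geodesic of each vector in $O$ crosses a translate of $(g_1,g_4)$, in order, during the time interval $(-T,T)$. Let $\psi_0:T^1S\to[0,1]$ be continuous, supported in $O$, and positive at $v$. Closed leaves avoid $O$, so we may assume that the axis of $\gamma$ is generic.

Parametrize the axis so that it crosses a leaf $g$ at time $0$. Take a maximal $2T$-separated set of times in $[T,m\ell(\gamma)-T]$ at which the orbit lies in $O$. Its cardinality $q$ satisfies
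$$4Tq\ge m\,\ell(\gamma)\int\psi_0\,d\mu_\gamma-2T.$$
The corresponding $q$ crossings are disjoint. Apply (3.1) to them and (2.2) between them. This gives
$$|\wedge^k(M_\beta(g,\gamma^mg)d_\beta^m)|\le e^{-q\kappa_0|\chi(\beta)-1|^2}\wedge^k(M_0(g,\gamma^mg)d_0^m).$$

An entrywise inequality $|B|\le B'$ implies the same inequality of spectral radii, by Gelfand's formula. By (2.3) we obtain $mD_k(\beta,\gamma)\ge q\kappa_0|\chi(\beta)-1|^2$. Divide by $m$, let $m\to\infty$, and take $\psi=\kappa_0\psi_0/(4T)$. ∎

**Proof of Theorem A.** (1) If $\gamma$ crosses $\lambda_\beta$, its axis is generic. Lemma 2.4 gives a coordinate along the axis with $\chi(\beta)\ne1$. Proposition 3.1, with $v$ tangent to $\gamma$, gives $D_k>0$.

Otherwise the axis is a leaf, or $\beta$ vanishes on it. In the first case $J_\beta(\gamma)=J_0(\gamma)$. In the second, all letters agree with those of $\rho_0$, so $\rho_\beta(\gamma)$ is conjugate to $\rho_0(\gamma)$ by (2.3).

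(2) Let $\mu$ be a limit measure. Almost every vector is recurrent in both time directions. Such a vector is generic or tangent to $\lambda$, since a recurrent geodesic asymptotic to $\lambda$ lies in $\lambda$.

If $\mu(Z_\beta)<1$, there is therefore a generic $v\in\operatorname{supp}\mu\setminus Z_\beta$. Lemma 2.4 and Proposition 3.1 give $\chi$ and $\psi$ with $\chi(\beta)\ne1$ and $\int\psi\,d\mu>0$. This contradicts $D_k(\beta,\gamma_m)/\ell(\gamma_m)\to0$. ∎

## 4. Counting and Theorem B

Let $\mathcal M$ be the compact convex set of invariant probability measures of the geodesic flow. The entropy $h(\mu)$ is affine and upper semicontinuous, and the measures $\mu_\gamma$ are dense in $\mathcal M$. We use three standard facts.

**(F1)** For a Borel Anosov representation there is a Hölder map $\Phi:T^1S\to\mathfrak a$ whose integral over each closed orbit $\gamma$ is $J(\gamma)$. Moreover $\alpha_k(J(\gamma))\asymp\ell(\gamma)$. In a real-analytic family, $\Phi$ can locally be chosen real-analytic in a Hölder space. See [S] and [BCLS, §6], applied to the actions on Hermitian forms on $\wedge^k\mathbb C^n$.

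**(F2)** For Hölder $f$, the pressure $P(f)=\max_\mu\big(h(\mu)+\int f\,d\mu\big)$ is attained by a unique measure, which has full support [PP].

**(F3)** (Kifer [K].) The upper exponential growth rate in $T$ of $\#\{\gamma:\ell(\gamma)\le T,\ \mu_\gamma\in K\}$ is at most $\sup_Kh$ if $K\subset\mathcal M$ is closed. The lower growth rate is at least $\sup_Kh$ if $K$ is open. Including non-primitive classes changes these counts only by a factor $O(T)$.

Let $\Phi_0$ be the map in (F1) for $\rho_0$.

**Lemma 4.1.** Let $N:\mathfrak a\to\mathbb R$ be convex, positively homogeneous and positive on $\mathfrak a^+\setminus\{0\}$. Put $\mathcal N(\mu)=N(\int\Phi_0\,d\mu)$ and $h^*=\max_{\mathcal M}h/\mathcal N$.

1. We have $\frac1L\log\#\mathcal S(L)\to h^*$. For closed $K$, the upper growth rate of $\#\{\gamma\in\mathcal S(L):\mu_\gamma\in K\}$ is at most $\max_Kh/\mathcal N$.
2. The maximum $h^*$ is attained at a unique measure $\mu_N$, which has full support.
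3. For each neighbourhood $O$ of $\mu_N$, the proportion of $\gamma\in\mathcal S(L)$ with $\mu_\gamma\notin O$ decays exponentially.

Equidistribution for norm-like orderings in Zariski dense Anosov groups is studied in [CF]. The argument below needs neither Zariski density nor smoothness of $N$.

*Proof.* (1) The function $\mathcal N$ is continuous and positive, and $N_0(\gamma)=\ell(\gamma)\mathcal N(\mu_\gamma)$. Cover $K$ by finitely many closed sets $K\cap\{t\le\mathcal N\le(1+\varepsilon)t\}$. Applying (F3) to each with $T=L/t$ bounds the growth rate by $(1+\varepsilon)\max_Kh/\mathcal N$.

For the lower bound, take a maximizer $\mu$ and put $t=(1+\varepsilon)\mathcal N(\mu)$. Apply (F3) to the open set $\{\mathcal N<t\}$ with $T=L/t$. Then let $\varepsilon\to0$.

(2) Write $N=\max_{\varphi\in B}\varphi$, where $B$ is a compact convex set of linear forms. By the minimax theorem,
$$0=\max_{\mu}\min_{\varphi\in B}\Big(h(\mu)-h^*\!\int\varphi\circ\Phi_0\,d\mu\Big)=\min_{\varphi\in B}P(-h^*\varphi\circ\Phi_0).$$
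Choose a minimizing $\varphi$. If $\mu$ maximizes $h/\mathcal N$, then $h(\mu)-h^*\int\varphi\circ\Phi_0\,d\mu\ge0$, because $\varphi\le N$. So $\mu$ is the unique equilibrium state of $-h^*\varphi\circ\Phi_0$, and (F2) applies.

(3) This follows from (1), (2) and upper semicontinuity. ∎

**Proof of Theorem B.** If $x,y\in\mathfrak a^+$ and $\omega_k(x)\le\omega_k(y)$ for all $k$, then $x$ is a convex combination of permutations of $y$. Hence $N(x)\le N(y)$. Also $\omega_k(J_0(\gamma))\asymp\ell(\gamma)$. So the two length inequalities follow once we prove, for all $k$,
$$D_k(\beta,\gamma)\ge\kappa'\|\beta\|^2\ell(\gamma)\quad(\gamma\notin\mathcal E),\qquad D_k(\beta,\gamma)\le C'\|\beta\|^2\ell(\gamma)\quad(\text{all }\gamma).$$

*Lower bound.* Descending chains of closed subgroups of $\mathbb T$ terminate. So finitely many coordinate characters $\chi_1,\dots,\chi_r$ have trivial common kernel. They embed $\mathbb T$ in a torus, whence $\max_j|\chi_j(\beta)-1|\asymp\|\beta\|$.

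Proposition 3.1 gives a nonzero $\psi_j\ge0$ for each $\chi_j$, and $\int\psi_j\,d\mu_N>0$ by full support. Let $\mathcal E$ be the set of $\gamma$ such that
$$\int\psi_j\,d\mu_\gamma\le\tfrac12\int\psi_j\,d\mu_N\quad\text{for some }j.$$
This set does not depend on $\beta$, and it is exponentially small by Lemma 4.1(3). Outside it, Proposition 3.1 gives the lower bound.

*Upper bound.* The Anosov condition is open. So on a small closed complex ball around the coordinates of $\rho_0$ we have a holomorphic family of Borel Anosov representations. On this ball $\omega_k(J(\gamma))$ is the logarithm of the modulus of a simple eigenvalue, so it is pluriharmonic. It lies between $0$ and $C''\ell(\gamma)$, by submultiplicativity of matrix norms.

Its second derivatives on the half-size ball are therefore $O(\ell(\gamma))$, uniformly in $\gamma$. Since $D_k\ge0$ and $D_k(0,\gamma)=0$, Taylor's formula gives the bound for small $\beta$. For other $\beta$, use $D_k\le\omega_k(J_0(\gamma))$.

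*Entropy.* We may assume $\kappa\|\beta\|^2<1$ on $\mathbb T$. Every class in $\mathcal S(L)\setminus\mathcal E$ has $N_\beta\le(1-\kappa\|\beta\|^2)L$. So $h_N(\rho_0)\le(1-\kappa\|\beta\|^2)h_N(\rho_\beta)$. The other entropy inequality follows from the length bound that holds for all $\gamma$.

*The case $\lambda_\beta=\lambda$.* Let $K_\varepsilon$ be the closure of the set of $\mu_\gamma$ with $N_\beta(\gamma)>(1-\varepsilon)N_0(\gamma)$. Each such $\gamma$ has $D_k(\beta,\gamma)<\varepsilon\,\omega_k(J_0(\gamma))$ for some $k$.

By Theorem A(2), all measures in $\bigcap_\varepsilon K_\varepsilon$ are supported on $Z_\beta=T^1\lambda$. They have zero entropy, because simple geodesics have polynomial complexity [BS]. By compactness and upper semicontinuity, $h/\mathcal N<\eta'$ on $K_\varepsilon$ for small $\varepsilon$. Now apply Lemma 4.1(1). ∎

## 5. Proof of Theorem D

Lemma 4.1 applies to $N=\max_k\alpha_k$.

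**(1)** Let $n=3$, and let $\Phi_\beta$ be the map in (F1) for $\rho_\beta$. Reversing time in $\mu$ changes $\int\Phi_\beta\,d\mu=(x_1,x_2,x_3)$ into $(-x_3,-x_2,-x_1)$. This holds for closed orbits, hence for all $\mu$, and likewise for $\Phi_0$.

By uniqueness, $\mu_N$ is invariant under time reversal. So both $\int\Phi_0\,d\mu_N$ and $\int\Phi_\beta\,d\mu_N$ have the form $(x,0,-x)$, and on such vectors $N=\omega_1$.

Choose $\chi$ with $\chi(\beta)\ne1$, and let $\mu_\gamma\to\mu_N$ in Proposition 3.1. Full support gives $N(\int\Phi_\beta\,d\mu_N)<\mathcal N(\mu_N)$. The ratio of the two sides stays below some $1-\varepsilon$ on a neighbourhood of $\mu_N$. Lemma 4.1(3) finishes the proof.

**(2)** We pass from real to imaginary deformations, as in [BPSW], but at higher order. Give $S$ the hyperbolic metric defining $\rho_0$. Then $N_0=\ell$, and $\mu=\mu_N$ is the Liouville measure.

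Let $\delta$ be a closed leaf. Put $H=\operatorname{diag}(1,-1,-1,1)$ in the ordered eigenbasis of $\rho_0(\delta)$. Let $\sigma_z$ be the usual twist-bend deformation of $\rho_0$ by $e^{zH}$ along $\delta$. For real $z$ it is Hitchin.

For small $z$, the flags over each component of the complement of the lifts of $\delta$ move by a single matrix. The matrices of adjacent components differ by $e^{\pm zH}$ in a frame of the separating leaf. So triple ratios are unchanged, and double ratios are multiplied by integer powers of $e^z$. Thus $\sigma_{is}$ lies in the bending fibre of $\rho_0$ for small real $s$.

Let $L_\gamma(z)$ be the $\alpha_2$-length of $\sigma_z(\gamma)$. It has the following three properties.

- It is harmonic on a disc independent of $\gamma$, and $L_\gamma(\bar z)=L_\gamma(z)$.
- It is even. Indeed, the contragredient involution defined by the symplectic form of $\rho_0$ fixes $\rho_0$, sends $e^{zH}$ to $e^{-zH}$, and preserves $\alpha_2$-length.
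- If $\gamma$ crosses $\delta$, it is nonconstant on $\mathbb R$, and hence on every real interval by analyticity.

To prove the third property, let $\gamma$ cross $\delta$ exactly $r$ times. By (2.3) and Lemma 2.3, $\sigma_t(\gamma)$ is conjugate to $A_1e^{\pm tH}\cdots A_re^{\pm tH}$, where the $A_j$ have all minors positive. So $(\omega_1,\omega_2,\omega_3)=r|t|(1,2,1)+O(1)$. Since $\alpha_2=2\omega_2-\omega_1-\omega_3$, we get $L_\gamma(t)=2r|t|+O(1)$.

By (F1), choose an analytic family of Hölder functions $f_z$ with periods $L_\gamma(z)$. For real $t$, modulo functions with zero periods,
$$f_t=1+t^pf+O(t^{p+1}),$$
where $p\ge2$ is even and $f$ has a nonzero period.

Simple root lengths of Hitchin representations have entropy one [PS, Theorem B]. So $P(-f_t)=0$. The second-order expansion of pressure [PP] at the constant $-1$ gives
$$0=-\int(f_t-1)\,d\mu+\tfrac12t^{2p}\operatorname{Var}_\mu(f)+O(t^{2p+1}).$$
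The terms of order $t^p$ show that $\int f\,d\mu=0$. Hence $f$ is not cohomologous to a constant, and $V=\operatorname{Var}_\mu(f)>0$.

The function $I(z)=\int f_z\,d\mu$ is a bounded limit of functions $L_\gamma(z)/\ell(\gamma)$. So it is harmonic and invariant under complex conjugation. Such a function is determined by its values on the real axis, and therefore
$$I(z)=1+\tfrac12V\operatorname{Re}(z^{2p})+O(|z|^{2p+1}).$$
Since $4$ divides $2p$, we have $I(is)>1$ for small $s\neq0$. By Lemma 4.1(3), $L_\gamma(is)\ge(1+\varepsilon)\ell(\gamma)$ outside an exponentially small proportion of $\mathcal S(L)$. As $N\ge\alpha_2$, the claim follows. ∎

## 6. Proof of Theorem C

This section is independent of §§2–5. We study the projections of the limit curve to projective lines used in [FPV], without assuming that they are injective.

### 6.1 Uniform backtracking raises dimension

The following lemma is in the spirit of Przytycki and Urbański's theorem on graphs of Hölder functions [PU]. For a continuous real function $\phi$ and a compact interval $I$, put
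$$V^\pm(I)=\max_{s\le t,\ s,t\in I}\pm(\phi(t)-\phi(s)).$$

**Lemma 6.1.** Let $\zeta:[0,1]\to X$ be a map to a metric space such that
$$C^{-1}|s-t|^A\le d(\zeta s,\zeta t)\le C|s-t|^\theta$$
for some $A,\theta>0$. Let $\phi$ be nonconstant, with $|\phi(s)-\phi(t)|\le Cd(\zeta s,\zeta t)$. Suppose that for some $\kappa>0$ we have $\min V^\pm(I)\ge\kappa\operatorname{osc}_I\phi$ for all $I\subset[0,1]$. Then $\dim_H\zeta([0,1])>1$.

*Proof.* Assume that $\phi([0,1])=[0,1]$, and fix an integer $q>2/\kappa$. A *crossing* of an interval $J$ is an interval whose endpoints map onto the endpoints of $J$ and whose interior maps into the interior of $J$.

Let $I$ be a crossing of $J$, and divide $J$ into $q$ equal parts. Then $I$ contains a crossing of each part in the same direction as $I$. By hypothesis it also contains a crossing of some part in the opposite direction. These $q+1$ crossings have disjoint interiors. Give probability $1/(2q)$ to each of the two crossings of the doubled part, and $1/q$ to each of the others.

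Starting from a crossing of $[0,1]$ and iterating, we obtain a random nested sequence $I_0\supset I_1\supset\cdots$. Let $x$ be the left endpoint of its intersection. Conditionally on $I_j$, the value $\phi(x)$ is uniform on $\phi(I_j)$, an interval of length $q^{-j}$.

The probability of a given $I_j$ is $q^{-j}2^{-s_j}$, where $s_j$ counts the steps at which the doubled part was chosen. The variable $s_j$ is binomial with parameters $(j,1/q)$. By the strong law of large numbers, there are $j_0$ and an event $G$ of positive probability on which $s_j\ge j/(2q)$ for all $j\ge j_0$. Define $\nu(E)=\mathbb P(G\cap\{\zeta(x)\in E\})$.

Let $E$ have diameter at most $\delta$, with $\delta$ small. Fix $0<\varepsilon<\theta/(A\log q)$ and put $j=\lfloor\varepsilon\log(1/\delta)\rfloor$. The intervals of generation $j$ have disjoint interiors and lengths at least a constant times $q^{-j/\theta}$. Since $\zeta^{-1}E$ has diameter at most $(C\delta)^{1/A}$, it meets at most two of them. Also $\phi(\zeta^{-1}E)$ has diameter at most $C\delta$. Therefore
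$$\nu(E)\le2\cdot q^{-j}2^{-j/(2q)}\cdot C\delta q^j\le C'\delta^{\,1+\varepsilon\log2/(2q)} .$$
The mass distribution principle finishes the proof. ∎

### 6.2 Charts of the limit curve

Identify $T^1\mathbb H^2$ with $\mathrm{PSL}_2(\mathbb R)$ and $\partial\Gamma$ with $\mathbb R\cup\{\infty\}$. Put $a_{s,r}(t)=s+rt$ for $r>0$. For $g\in\mathrm{PSL}_2(\mathbb R)$ let $L_i(g)=\xi^i(g0)\cap\xi^{n-i+1}(g\infty)$. Choose continuous $\Gamma$-invariant norms $\|\cdot\|_g$ on the lines $\operatorname{Hom}(L_i(g),L_{i+1}(g))$. The Anosov property [La] gives $C,\theta>0$ with
$$\|\cdot\|_{ga_{0,r}}\ge C^{-1}r^{-\theta}\|\cdot\|_g\qquad(0<r\le1).$$

Given $g$ and a basis $b$ with $b_i\in L_i(g)$, transversality lets us write
$$\xi(gt)=b\,u(t)F^+\qquad(t\in\mathbb R),$$
with $u(t)$ lower unitriangular and $u(0)=I$. Call $u$ a *chart*, and put $f_k(t)=u(t)_{k+1,k}$.

The number $f_k(t)$ is a ratio of Plücker coordinates of $\xi^k(gt)$. So on compact intervals it is a Lipschitz function of $\xi^k(gt)$. Full hyperconvexity in the sense of [FPV] says exactly that every $f_k$ is injective in every chart.

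Call a chart *normalized* if the maps $b_i\mapsto b_{i+1}$ have norm one. Since $S$ is compact, the normalized charts form a compact set $\mathcal K$ for locally uniform convergence.

The chart of $(ga_{s,r},bu(s))$ is $t\mapsto u(s)^{-1}u(s+rt)$. Normalizing it gives
$$u(s)^{-1}u(s+rt)=d\,u'(t)\,d^{-1},\qquad u'\in\mathcal K,\quad d\text{ diagonal}. \tag{6.1}$$
In particular $f_k(s+rt)-f_k(s)=(d_{k+1}/d_k)f'_k(t)$, where $f_k'$ belongs to the chart $u'$. For a fixed chart, $s$ in a compact interval and $r\le1$, the Anosov inequality gives
$$|d_{i+1}/d_i|\le Cr^\theta. \tag{6.2}$$

The curve $\zeta(t)=\xi^k(gt)$ on $[0,1]$ satisfies the metric hypotheses of Lemma 6.1. The upper bound follows from (6.1) and (6.2). For the lower bound, write $ga_{s,r}=\gamma g'$ with $g'$ in a fixed compact set and $\gamma\in\Gamma$ of word length $O(1+\log(1/r))$. The points $\xi^k(g'0)$ and $\xi^k(g'1)$ are uniformly separated, and $\rho(\gamma)^{-1}$ has Lipschitz constant $O(r^{-A})$ for some $A$.

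**Lemma 6.2.** Consider any one of these three properties of a function on an interval: it is constant; its image lies in a real line; it runs weakly monotonically along a real line. If $f_k$ has the property on one nontrivial interval in one chart, then it has it on every compact interval in every chart.

*Proof.* Let $Y\subset T^1S$ be the set of $\Gamma g$ for which $f_k$ has the property on $[0,1]$. It is well defined and closed.

Suppose that the property holds on $[s-\varepsilon,s+\varepsilon]$ for $g$. Then $Y$ contains $\Gamma ga_{s,r}a_{x,1}$ whenever $|x|\le\varepsilon/r-1$. Letting $r\to0$ along a subsequence, we see that $Y$ contains a full horocycle orbit. All such orbits are dense by Hedlund's theorem [H], so $Y=T^1S$. Now use (6.1). ∎

Call $k$ *degenerate* if $f_k\equiv0$ in every chart. If $k$ is nondegenerate, Lemma 6.2 and compactness give $\operatorname{diam}f_k([0,1])\asymp1$ on $\mathcal K$.

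For nondegenerate $k$ we can therefore *blow up* along any sequence of intervals $I_m$. By (6.1), after affine reparametrization, translation and multiplication by complex numbers of modulus $\asymp1/\operatorname{diam}f_k(I_m)$, a subsequence of $f_k|_{I_m}$ converges on $[0,1]$ to the function $f_k$ of some chart.

**Lemma 6.3.** If $k$ is nondegenerate and $\dim_H\xi^k(\partial\Gamma)\le1$, then in every chart $f_k$ runs strictly monotonically along a real line.

*Proof.* Fix a chart and a unit complex number $\tau$ such that $\phi=\operatorname{Re}(\tau f_k)$ is nonconstant on $[0,1]$. By Lemma 6.1, there are intervals $I_m$ with
$$\min V^\pm(I_m)=o(\operatorname{osc}_{I_m}\phi).$$
Blowing up gives a new chart and a unit $\tau'$ such that $\tau'f_k=X+iY$, with $X$ nondecreasing on $[0,1]$.

We claim that in this new chart there are intervals $I'_m$ such that $f_k(I'_m)$ lies within distance $o(\operatorname{diam}f_k(I'_m))$ of a line. There are two cases.

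- Suppose that $|Y(t)-Y(s)|\le C(X(t)-X(s))$ for all $s<t$ in $[0,1]$. Then $X$ is nonconstant and $Y$ is a Lipschitz function of $X$. Choose an interior point $x_0$ where this function is differentiable, and take $I'_m=X^{-1}[x_0,x_0+1/m]$.
- Otherwise there are intervals $I'_m=[s,t]$ with $X(t)-X(s)<|Y(t)-Y(s)|/m$. Since $X$ is monotone, these intervals work.

Blow up along $I_m'$ and apply Lemma 6.2. It follows that $f_k$ takes values in a real line in every chart.

Now repeat the first step, choosing $\tau$ so that $\tau f_k$ is real. This time the blow-up runs monotonically along a line. By Lemma 6.2 the same holds in every chart. The monotonicity is strict because $f_k$ is nonconstant on every interval. ∎

### 6.3 From monotonicity to positivity

Assume that $\dim_H\xi^k(\partial\Gamma)\le1$ for all $k$. Fix a chart. For $s<t\le s+1$ in a compact interval, put $m(s,t)=u(s)^{-1}u(t)$.

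If $j$ is nondegenerate, Lemma 6.3 gives $|d_{j+1}/d_j|\asymp|f_j(t)-f_j(s)|$ in (6.1) with $r=t-s$. Together with (6.2), this yields
$$|m(s,t)_{ij}|\le C(t-s)^\theta\,|f_j(t)-f_j(s)|\qquad(i\ge j+2). \tag{6.3}$$
Since $f_j$ has bounded variation, the sum of these entries over a partition tends to $0$ with the mesh.

**No index is degenerate.** This is immediate if $\rho$ is fully hyperconvex. In the other two cases we first show that $\xi^1(\partial\Gamma)$ spans $\mathbb C^n$. For irreducible $\rho$ this is clear.

If $\rho$ is pleated, its flags along the lamination agree with $\xi$, by uniqueness of the limit map along a lamination [MMMZ]. So some triple of limit flags is in general position. Since this is an open condition, we may take the triple to be $(\xi(\gamma^+),\xi(\gamma^-),\xi(z))$ for some $\gamma\in\Gamma$. Then $\xi^1(z)$ has no zero coordinate in the eigenbasis of $\rho(\gamma)$. The eigenvalues are distinct, so its orbit spans.

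Now suppose that $k$ is the least degenerate index, so that $u_{k+1,k}\equiv0$. We show by descending induction that $u_{k+1,j}\equiv0$ for all $j\le k$. Let $j<k$, and suppose that $u_{k+1,i}\equiv0$ for $j<i\le k$. Then
$$u(t)_{k+1,j}-u(s)_{k+1,j}=m(s,t)_{k+1,j}.$$
Summing (6.3) over fine partitions shows that $u_{k+1,j}$ is constant, hence zero. Thus $u_{k+1,1}\equiv0$. So $\xi^1(\partial\Gamma)$ lies in a hyperplane, a contradiction.

**The limit curve is positive.** By Lemma 6.3 we can rescale the basis $b$ so that every $f_k$ is real and increasing. The bidiagonal part of $m(s,t)$ is then
$$y_1\big(f_1(t)-f_1(s)\big)\cdots y_{n-1}\big(f_{n-1}(t)-f_{n-1}(s)\big),$$
which has all minors nonnegative.

For any $s<t$, write $u(s)^{-1}u(t)$ as the product of the increments over a fine partition, and replace each increment by its bidiagonal part. The partial products stay bounded, because the $f_k$ have bounded variation. By (6.3) the total error tends to $0$. Hence $u(s)^{-1}u(t)$ is real and has all minors nonnegative.

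Its lower-left corner minors are nonzero, because $\xi(gs)$ and $\xi(gt)$ are transverse. A totally nonnegative unitriangular matrix with this property is totally positive in the unitriangular group [Lu]. So, after conjugation by $b$, the map $\xi$ is a positive map into the real flag manifold.

A positive triple of flags has trivial stabilizer in $\mathrm{PGL}_n(\mathbb C)$. Since $\rho(\gamma)$ and its complex conjugate agree on the limit flags, they are equal. Thus $\rho$ takes values in $\mathrm{PGL}_n(\mathbb R)$ and has a continuous equivariant positive limit map. By [FG, Theorem 1.15], $\rho$ is Hitchin.

This proves the first assertion of Theorem C. The projections $\Lambda_\rho\to\xi^k(\partial\Gamma)$ are Lipschitz, so $\dim_H\Lambda_\rho>1$ unless $\rho$ is conjugate to a Hitchin representation. Conversely, if $\rho$ is Hitchin, positivity makes all entries of $u(t)$ monotone for $t\ge0$ in suitable charts. So $\Lambda_\rho$ is rectifiable and has dimension one. ∎
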